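\documentclass[aps,pra,twocolumn,amssymb,amsfonts]{revtex4}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\IPR}{\mathrm{IPR}_0}

\begin{document}

\title{Entropy of the survival probability: a dynamical criterion for subsystem thermalization at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the survival probability $F(t)$ of a single pure state can certify the thermalization of small subsystems of an isolated lattice system. The quantity to examine is the entropy of the matrix with elements proportional to $F(t_a-t_b)$. If it reaches twice the thermal entropy, up to subextensive terms, the system is locally in equilibrium at almost all positions and sampled times. This holds for every finite-range Hamiltonian, clean or disordered, in any dimension and at any nonzero temperature, without assumptions on eigenstates or energy gaps. We also show why simpler features of $F(t)$ do not serve this purpose. Once $F(t)$ stays exponentially small, any power-law exponent can be produced by an exponentially small change of the initial state. For product states away from infinite temperature, the saturation value exceeds the inverse number of thermal states by an exponential factor. In a spin-1/2 model, the new criterion certifies a thermalizing quench, while a nonthermalizing quench saturates at a lower value.
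\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics predicts that a small part of a large isolated system should end up in a thermal state. Experiments with cold atoms and trapped ions can now test this prediction, but they give access to time-dependent signals and not to individual eigenstates. It is therefore useful to know which signals guarantee thermalization.

A natural candidate is the survival probability $F(t)$ of the initial state. T\'avora, Torres-Herrera, and Santos proposed to read the answer from its algebraic decay, $F(t)\propto t^{-\gamma}$~\cite{Tavora2016,Tavora2017}. On the basis of asymptotic arguments and numerical results, they associated $\gamma\ge2$ with thermalization and $\gamma<1$ with lack of ergodicity. The range $1\le\gamma<2$ was left open.

Two lines of rigorous work are closely related. The first builds on the comparison between diagonal and thermal entropies~\cite{Santos2011}. M\"uller {\it et al.} proved that a nearly thermal diagonal entropy leads to subsystem thermalization in translation-invariant systems with a unique phase~\cite{Muller2015}. Farrelly {\it et al.} obtained finite-size bounds for Gibbs states with exponentially decaying correlations~\cite{Farrelly2017}. Both results concern infinite-time averages, require control of degenerate energy gaps, and take the populations of the eigenstates as input.

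The second line uses the smallness of $F(t)$. A low saturation value, that is, a large effective dimension, implies the thermalization of macroscopic observables~\cite{Tasaki2016,Shiraishi2024}. Vikram recently extended this to finite times, using the return probability of ensembles of initial states~\cite{Vikram2026}. These statements do not determine the state of a few spins. His finite-time criteria for microscopic observables rely on correlation functions of each observable and apply to most states of a basis~\cite{Vikram2025,VikramOTOC}.

Here we show that $F(t)$ alone, for one given initial state, can certify the microscopic form of thermalization. We distinguish two ways of using it:
\begin{itemize}
\item {\bf The entropy of $F(t)$} gives a sufficient condition for subsystem thermalization in a finite time window (Theorem~\ref{th:main}). It needs neither translation invariance nor nondegenerate gaps, and it remains valid at phase transitions.
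\item {\bf The exponent and the saturation value} cannot replace it. The exponent can be changed at will without affecting any expectation value (Theorem~\ref{th:exp}). The saturation value of a product state misses the thermal value unless the temperature is infinite (Theorem~\ref{th:plateau}).
\end{itemize}

Several ingredients come from earlier work. Two copies of a system were used to pass from time averages to typical times in Ref.~\cite{Vikram2025}, and the moments of temporal ensembles were studied in Ref.~\cite{Mark2024}. The link between entropy and Gram matrices is standard~\cite{Jozsa2000}. Testing equilibrium with dissipative perturbations goes back to Fannes and Verbeure~\cite{Fannes1978}; see Ref.~\cite{Bergamaschi2025} for recent quantitative results. Conditioning on local measurements is familiar from de Finetti theorems~\cite{Brandao2013}.

Section~\ref{sec:def} defines the entropy of the survival probability. Section~\ref{sec:crit} states the general results, and Sec.~\ref{sec:spin} applies them to spin-1/2 systems. We conclude in Sec.~\ref{sec:concl}. The proofs are in Appendixes A, B, and C.

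\section{Survival Probability and its Entropy}
\label{sec:def}

We consider a periodic cubic lattice with $N=L^d$ sites, each with $q$ states, and a Hamiltonian
\begin{equation}
H=\sum_x h_x ,\qquad \|h_x\|\le1 .
\label{eq:H}
\end{equation}
The term $h_x$ acts on the cube of radius $R$ around $x$. The numbers $d,q,R$ are fixed. The terms may otherwise depend on $x$ and $N$ in any way, so disorder and open boundaries are included.

For an initial state $|\Psi(0)\rangle$, we write $\rho(t)=|\Psi(t)\rangle\langle\Psi(t)|$, $\langle O\rangle_t=\Tr\rho(t)O$, and
\begin{align}
A(t)&=\langle\Psi(0)|e^{-iHt}|\Psi(0)\rangle=\sum_E w_Ee^{-iEt},\nonumber\\
F(t)&=|A(t)|^2 .
\end{align}
Here $w_E$ is the weight of the initial state in the eigenspace of energy $E$. The infinite-time average of $F(t)$ is $\IPR=\sum_Ew_E^2$, and the diagonal entropy is $S_d=-\sum_Ew_E\ln w_E$.

The Gibbs state $g=e^{-\beta H}/Z$ is fixed by $\Tr gH=E_0\equiv\langle H\rangle_0$. Its entropy is $S_\beta=\beta E_0+\ln Z$. We assume that $\beta$ has a finite limit as $N\to\infty$.

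Choose times $t_1,\dots,t_M$ and define
\begin{equation}
K_{ab}=\frac{F(t_a-t_b)}{M},\qquad \Sigma=-\Tr K\ln K .
\end{equation}
We call $\Sigma$ the entropy of the survival probability. More generally, for a probability distribution $\nu$ of times, $K$ is the operator on $L^2(\nu)$ with kernel $F(t-t')$. This includes the uniform distribution on a window $[0,T]$. No phase of $A(t)$ is needed.

The meaning of $\Sigma$ follows from the vectors $|\Phi(t)\rangle=|\Psi(t)\rangle\otimes|\Psi(t)^*\rangle$, with complex conjugation taken in a product basis. Their overlaps are $\langle\Phi(t)|\Phi(t')\rangle=F(t-t')$. The map $Wf=\int f(t)|\Phi(t)\rangle d\nu$ therefore satisfies $W^\dagger W=K$ and
\begin{equation}
WW^\dagger=\Omega\equiv\int\rho(t)\otimes\rho(t)^{\mathsf T}\,d\nu .
\end{equation}
Thus $\Sigma$ is the von Neumann entropy of $\Omega$. Energy conservation gives $-\Tr\Omega\ln(g\otimes g^{\mathsf T})=2S_\beta$, so
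\begin{equation}
\Delta\equiv2S_\beta-\Sigma=S(\Omega\,\|\,g\otimes g^{\mathsf T})\ge0 ,
\label{eq:id}
\end{equation}
where $S(\cdot\|\cdot)$ is the relative entropy. This identity is exact for every $N$ and $\nu$.

\section{Long-time criteria}
\label{sec:crit}

\subsection{Entropy: $\Delta=o(N)$}

When several phases coexist, equilibrium does not single out one state. The appropriate notion is then that of a Kubo-Martin-Schwinger (KMS) state of the infinite lattice~\cite{BR}.

To use it, draw a site $x$ uniformly and a time $t$ from $\nu$, and move $x$ to the origin. Keep the terms of $H$ within distance $L/4$ and set the others to zero. Keep the state within distance $L/3$ and complete it with maximally mixed sites. This gives a random pair $(h,\omega)$, consisting of couplings and a state on $\mathbb Z^d$. With convergence defined on each finite region, such pairs form a compact metrizable space. The distributions of $(h,\omega)$ thus have weak limit points as $N\to\infty$, which we call {\it local limits}.

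\begin{theorem}
\label{th:main}
Suppose that $\Delta=o(N)$.

(a) In every local limit, $\omega$ is almost surely a KMS state of $h$ at the limiting value of $\beta$.

(b) If, in every local limit, this KMS state is almost surely unique, then for every fixed finite region $X$,
\begin{equation}
\frac1N\sum_x\int\big\|\rho_{X+x}(t)-g_{X+x}\big\|_1\,d\nu\longrightarrow0 .
\label{eq:therm}
\end{equation}

(c) Let $O_x$ be Hermitian operators with $\|O_x\|\le1$, acting within a fixed distance of $x$, and let $\delta O_x=O_x-\Tr gO_x$. Suppose that the static response is bounded, in the sense that
\begin{equation}
\ln\Tr e^{-\beta H+\lambda\sum_xc_x\delta O_x}\le\ln Z+\chi\lambda^2N
\label{eq:chi}
\end{equation}
for all real $\lambda$ and all $c_x\in\{0,\pm1\}$. Then, for every $N$ and every value of $\Delta$,
\begin{equation}
\frac1N\sum_x\int\langle\delta O_x\rangle_t^2\,d\nu\le4n_c\sqrt{\chi\Delta/N},
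\end{equation}
where $n_c$ depends only on $d$ and on the range of the $O_x$.
\end{theorem}

The uniqueness needed in (b) holds for all chains at all $\beta$~\cite{Araki1975}, and in any dimension at high temperature~\cite{BR}. Condition~(\ref{eq:chi}) is verified at high temperature in Appendix~\ref{app:zero}.

The norm in Eq.~(\ref{eq:therm}) is inside the time integral, so the statement concerns the instantaneous state. If $H$ and $|\Psi(0)\rangle$ are translation invariant, it holds for every $x$. Moreover, $K$ depends only on time differences. A certificate obtained on $[0,T]$ thus applies to every window of length $T$, and hence to all longer windows.

In the proof, the second copy in $\Omega$ serves as a probe. If the local state were out of equilibrium, measuring the second copy would tell us how to lower the free energy of the first by local operations. A gain proportional to $N$ is excluded by Eq.~(\ref{eq:id}).

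The proof uses only that the relative entropy in Eq.~(\ref{eq:id}) is $o(N)$. The theorem therefore extends to $H=H_0+V$, with $H_0$ of the form~(\ref{eq:H}) and any $V$ with $\|V\|=o(N)$. In this case $g$, $S_\beta$, and $h$ refer to $H_0$. Since $\langle H_0\rangle_t$ varies by at most $2\|V\|$, the relative entropy is at most $\Delta+4|\beta|\|V\|$.

\subsubsection{Infinite times}

As $T\to\infty$, $\Sigma$ tends to the Shannon entropy of $E-E'$, where $E$ and $E'$ are drawn independently from $w_E$. For nondegenerate gaps, this difference determines the pair unless it vanishes, so
\begin{equation}
2S_d-\IPR\,N\ln q\le\lim_{T\to\infty}\Sigma\le2S_d .
\label{eq:Sd}
\end{equation}
When $\IPR\to0$, the criterion then reduces to the condition $S_d=S_\beta-o(N)$ of Ref.~\cite{Muller2015}. In general, the factor of two lets a single number test both the filling of the spectrum and the absence of harmful resonances.

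\subsubsection{Infinite temperature}

For $\beta=0$ the bound $\Sigma\ge-\ln\Tr K^2$ gives a simple test. Suppose that for some $\gamma>0$,
\begin{equation}
F(t)\le e^{o(N)}\left(t^{-\gamma}+q^{-N}\right)
\end{equation}
for $1\le t\le T=q^{N\max(2,1/\gamma)}$. Then
\[
\Tr K^2\le\frac2T\int_0^TF(t)^2dt\le q^{-2N}e^{o(N)},
\]
and Eq.~(\ref{eq:therm}) follows. Any positive exponent suffices, including $1\le\gamma<2$, provided the decay continues down to the inverse dimension of the Hilbert space.

\subsection{Power-law exponents}

Without such information on the depth of the decay, the exponent decides nothing. We say that a state is {\it decayed} if, for some fixed $a>0$,
\begin{equation}
F(t)\le e^{-2aN}\quad\text{for }N\le t\le e^{aN}.
\label{eq:decayed}
\end{equation}

\begin{theorem}
\label{th:exp}
Let $\|H\|=O(N)$ and let $|\Psi(0)\rangle$ be decayed.

(a) For every $\gamma>0$ and $0<b<a/(2+\gamma/2)$, there is a state within distance $O(e^{-bN})$ of $|\Psi(0)\rangle$ whose survival probability is
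\[
\kappa_N\,t^{-\gamma}\,[1+o(1)],\qquad\kappa_N>0,
\]
uniformly for $N^5\le t\le e^{bN}$.

(b) Let $A_1(t)$ be the amplitude of any other state obeying Eq.~(\ref{eq:decayed}). Take $M\le e^{aN/2}$ times in $[N,e^{aN}/2]$, separated by at least $N$. There is a state within distance $O(e^{-aN/2})$ of $|\Psi(0)\rangle$ whose amplitude equals $A_1$ at all of these times.
\end{theorem}

Unitary evolution preserves distances, so the modified state thermalizes if and only if the original one does. Section~\ref{sec:spin} gives decayed states of both kinds. Every $\gamma$ therefore occurs both with and without thermalization. By (b), a test based on late times cannot in general do with subexponentially many samples.

The prefactor $\kappa_N$ is exponentially small, as is that of the $t^{-2}$ tail derived in Ref.~\cite{Tavora2017}. The modified states are in general entangled, so Theorem~\ref{th:exp} does not conflict with the numerical trends found there for site-basis states.

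\subsection{Saturation value}

An ergodic state is often expected to have $\IPR\approx e^{-S_\beta}$. For product states this fails on the exponential scale.

\begin{theorem}
\label{th:plateau}
Let $H$ be as in Eq.~(\ref{eq:H}), and let $|\Psi(0)\rangle$ be a product state with energy variance at least $vN$, where $v>0$. For every $\nu$,
\begin{equation}
\iint F(t-t')\,d\nu\,d\nu\ \ge\ \IPR\ \ge\ e^{-S_\beta+cN},
\end{equation}
where $c=\frac v2\min(|\beta|/2,\tau_0)^2$ and $\tau_0>0$ depends only on $v,d,R$.
\end{theorem}

The condition $\IPR\le e^{-S_\beta+o(N)}$ is thus never met by these states when $\beta\neq0$, however chaotic $H$ may be. The reason is that $\IPR$ is enhanced by atypical energies, where levels are fewer. A related shift of the dominant states is known for R\'enyi entropies in integrable models~\cite{Alba2017}. The entropy $\Sigma$ is insensitive to such rare components.

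\section{Results for Spin-1/2 Models}
\label{sec:spin}

We compare the criteria in a dephasing model of the Emch-Radin type~\cite{Emch1966}, with $N$ even:
\begin{equation}
H=-\sum_jb_j\sigma_j^z+\sum_{j<k}J_{jk}\sigma_j^z\sigma_k^z\equiv H_0+V .
\label{eq:model}
\end{equation}
The fields are $b_j=1/2$ on odd sites and $b_j=1$ on even sites. The $J_{jk}$ are independent centered Gaussian variables of variance $1/N^2$. The initial states are
\begin{equation}
\bigotimes_j\left(\sqrt{\tfrac{1+m_j}2}\,|\!\uparrow\rangle+\sqrt{\tfrac{1-m_j}2}\,|\!\downarrow\rangle\right).
\end{equation}

Fix $\beta>0$. State I has $m_j=\tanh\beta b_j$. It is far from equilibrium, because it has an extensive transverse magnetization. State II is obtained by lowering $m_j$ by $2\eta$ on odd sites and raising it by $\eta$ on even sites, with a small fixed $\eta>0$. The two states have the same $\langle H_0\rangle$ and thus the same temperature.

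\begin{theorem}
\label{th:model}
Each of the following holds with probability tending to one over the couplings.

(a) State I has $\Delta=o(N)$ for the window $T=N^2e^{2S_\beta}$, and for any given $M\ge e^{2S_\beta}$ times separated by at least $N^2$. It thermalizes in the sense of Eq.~(\ref{eq:therm}).

(b) State II does not thermalize. Its saturation value is exponentially smaller than that of state I.

(c) Both states are decayed.

(d) Fix $0<\epsilon<1$ and take $M\le e^{2S_\beta-\epsilon N}$ times separated by at least $N^2$. Let $K'$ be the matrix of state I when all couplings to the last $\lfloor\epsilon N/2\rfloor$ spins are removed. This system does not thermalize, yet $\|K-K'\|_1\to0$.
\end{theorem}

By (b), any upper threshold on $\IPR$ that accepts the thermalizing state also accepts a nonthermalizing one.

Part (d) shows that the cost of the criterion is optimal in the following sense. Since $K$ has rank at most $q^{2N}$, continuity of the entropy makes the condition $\Delta=o(N)$ stable under changes of $K$ that vanish in trace norm. No valid criterion with this stability can certify state I from $e^{2S_\beta-\epsilon N}$ such samples.

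The long-range couplings are not essential. Take a chain with rationally independent fields $b_j\in[1/4,1/2]$ and no interactions. Its spectrum is nondegenerate, and state I has $S_d=S_\beta$. Almost every nearest-neighbor chain has nondegenerate gaps~\cite{Huang2021}, so we may add a nearest-neighbor perturbation with this property. If it is weak enough, depending on $N$, then $S_d=S_\beta-o(1)$ and $\IPR$ remains exponentially small. By Eq.~(\ref{eq:Sd}), the criterion holds for sufficiently large $T$.

\section{Conclusions}
\label{sec:concl}

The survival probability of a single state can guarantee that subsystems thermalize, in any finite-range lattice system and at any nonzero temperature. The status of the three quantities that we examined is as follows:
\begin{center}
\begin{tabular}{ll}
$\Sigma=2S_\beta-o(N)$ & implies local equilibrium,\\[2pt]
$\IPR\le e^{-S_\beta+o(N)}$ & unattainable for product states\\
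 & with extensive variance and $\beta\ne0$,\\[2pt]
exponent $\gamma$ & compatible with either outcome.
\end{tabular}
\end{center}

The criterion is sufficient but not necessary: a locally thermal eigenstate has $\Sigma=0$. It also requires exponentially long observations, in contrast with the ensemble criterion of Ref.~\cite{Vikram2026}. We have verified it only for weakly interacting spins. Proving that it holds for a given strongly interacting chain remains open.

\appendix

\section{The entropy criterion}

\subsection{Equilibrium as a set of linear inequalities}

For couplings $h$ on $\mathbb Z^d$ and a local operator $B$, the commutator $[H,B]$ is local. We use the energy-entropy balance theorem (Theorem 5.3.15 of Ref.~\cite{BR}). It states that $\omega$ is a KMS state at $\beta$ if and only if, for all local $B$, the number $\beta\omega(B^\dagger[H,B])$ is real and
\begin{equation}
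\beta\,\omega(B^\dagger[H,B])\ge\omega(B^\dagger B)\ln\frac{\omega(B^\dagger B)}{\omega(BB^\dagger)} .
\label{eq:EEB}
\end{equation}
Local operators suffice because they form a core for the generator (Theorem 6.2.4 of Ref.~\cite{BR}). For $\beta=0$, KMS means tracial.

For $u>0$, define the local Hermitian operator
\begin{align}
Q={}&\frac\beta2\left(B^\dagger[H,B]+\text{H.c.}\right)\nonumber\\
&-(1+\ln u)B^\dagger B+uBB^\dagger .
\end{align}
Then $\omega$ is KMS if and only if $\omega(Q)\ge0$ for all $B$ and $u$. Indeed,
\[
\sup_{u>0}\,[(1+\ln u)y-uz]=y\ln(y/z),
\]
so these inequalities are equivalent to the real part of Eq.~(\ref{eq:EEB}). For the imaginary part, take $u=1$ and $B=1+i\varepsilon Y$ with $Y$ Hermitian. Then $Q=i\varepsilon\beta[H,Y]+O(\varepsilon^2)$, so $\beta\omega([H,Y])=0$. Reality follows from $B^\dagger[H,B]-\text{H.c.}=[H,B^\dagger B]$.

\subsection{One copy}

Fix $B$ and $u$. In the finite system, let $B_x$ be the translate of $B$ to $x$, and let $Q_x$ be the corresponding operator.

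\begin{lemma}
\label{lem:one}
There is a constant $C$, independent of $N$, such that for every state $\varrho$, every set of sites $\Gamma$, and every $s>0$,
\[
-\sum_{x\in\Gamma}\Tr\varrho\,Q_x\le\frac{S(\varrho\|g)}s+CsN .
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\varrho$ has full rank. Define the auxiliary evolution $\varrho_s=e^{s\mathcal L}\varrho$, with
\[
\mathcal L\varrho=\sum_{x\in\Gamma}\left(B_x\varrho B_x^\dagger-\tfrac12\{B_x^\dagger B_x,\varrho\}\right).
\]
It preserves full rank, and
\[
\frac d{ds}S(\varrho_s\|g)=\Tr(\mathcal L\varrho_s)(\beta H+\ln\varrho_s).
\]
For each $x$, the part with $\beta H$ is the mean of the first term of $Q_x$. In an eigenbasis of $\varrho_s$ with eigenvalues $\lambda_i$, the other part is
\[
\sum_{i,j}|(B_x)_{ij}|^2\lambda_j\ln\frac{\lambda_i}{\lambda_j}.
\]
Since $\ln y\le uy-1-\ln u$, it is at most the mean of the last two terms of $Q_x$. Hence the derivative is at most $\sum_{x\in\Gamma}\Tr\varrho_sQ_x$.

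Only a bounded number of the $B_y$ overlap $Q_x$, so $\|\mathcal L^\dagger Q_x\|\le2C$ for some constant $C$. This gives $\Tr\varrho_sQ_x\le\Tr\varrho\,Q_x+2Cs$. Integrating,
\[
0\le S(\varrho_s\|g)\le S(\varrho\|g)+s\sum_{x\in\Gamma}\Tr\varrho\,Q_x+Cs^2N .\qedhere
\]
\end{proof}

With $\varrho=g$, $\Gamma=\{x\}$, and $s\to0$, we also obtain $\Tr gQ_x\ge0$.

\subsection{Two copies}

Perform any measurement on the second copy of $\Omega$. Let $\pi_y$ be the probability of outcome $y$ and $\varrho_y$ the conditional state of the first copy. The same measurement on $g\otimes g^{\mathsf T}$ has probabilities $\pi'_y$ and leaves the first copy in $g$. Monotonicity of the relative entropy gives $\Delta\ge S(\pi\|\pi')+\sum_y\pi_yS(\varrho_y\|g)$, so
\begin{equation}
\sum_y\pi_y\,S(\varrho_y\|g)\le\Delta .
\label{eq:meas}
\end{equation}

Fix a local operator $0\le P\le1$ with translates $P_x$, and a continuous function $\varphi(h)\in[0,1]$. Let $\varphi_x$ be its value on the couplings seen from $x$. Divide the lattice into a bounded number $n_c$ of classes, such that the $P_x$ have disjoint supports within each class.

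For all $x$ in one class, perform the binary measurement $\{\varphi_xP_x^{\mathsf T},1-\varphi_xP_x^{\mathsf T}\}$ on the second copy. Apply Lemma~\ref{lem:one} to $\varrho_y$, with $\Gamma$ the set of sites that gave the first outcome. On averaging over $y$, site $x$ contributes to the sum the amount
\[
\varphi_x\Tr\Omega\,(Q_x\otimes P_x^{\mathsf T})=\varphi_x\int\langle Q_x\rangle_t\langle P_x\rangle_t\,d\nu .
\]
Using Eq.~(\ref{eq:meas}), adding the classes, and optimizing $s$, we find
\begin{equation}
\frac1N\sum_x\varphi_x\int\langle Q_x\rangle_t\langle P_x\rangle_t\,d\nu\ge-2n_c\sqrt{C\Delta/N}.
\label{eq:key}
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

(a) Let $\Pi$ be a local limit. The function $\varphi(h)\omega(P)\omega(Q)$ is continuous in $(h,\omega)$ and in $\beta$. Equation~(\ref{eq:key}) therefore gives
\[
\int\varphi(h)\,\omega(P)\,\omega(Q)\,d\Pi\ge0 .
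\]
Let $\Pi_h$ be the conditional distribution of $\omega$ given $h$. Since $\varphi$ is arbitrary, for almost every $h$ we have
\[
\int\omega(P)\,\omega(Q)\,d\Pi_h\ge0 .
\]
The exceptional set can be chosen independently of $P,B,u$, by first taking countable dense sets in each finite region.

Fix such an $h$, with dynamics $\tau_t$. By the first subsection, each positive functional $\int\omega(P)\,\omega(\cdot)\,d\Pi_h$ is a multiple of a KMS state. By definition, a state is KMS if it annihilates the set $\mathcal N_h$ of operators $B\tau_{i\beta}(B')-B'B$, with $B,B'$ entire for $\tau$. Hence
\[
\int\omega(P)\,\omega(Y)\,d\Pi_h=0\qquad\text{for all }Y\in\mathcal N_h .
\]
The linear span of the operators $P$ is norm dense, so we may replace $P$ by $Y^\dagger$. This gives $\int|\omega(Y)|^2d\Pi_h=0$. The algebra of observables is separable, so $\mathcal N_h$ has a countable dense subset. Thus $\Pi_h$-almost every $\omega$ annihilates all of $\mathcal N_h$.

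(b) Add the state $g$ seen from $x$ as a third coordinate $\omega'$. Since $\Tr gQ_x\ge0$, in every limit $\omega'$ is almost surely KMS for $h$. Uniqueness gives $\omega=\omega'$. The bounded continuous function $\|\omega_X-\omega'_X\|_1$ thus has zero mean along every convergent subsequence. Equation~(\ref{eq:therm}) follows by compactness.

(c) Put $Y_c=\sum_xc_x\delta O_x$. The Gibbs variational principle and Eq.~(\ref{eq:chi}) give, for any state $\varrho$ and $\lambda>0$,
\[
\Tr\varrho\,Y_c\le S(\varrho\|g)/\lambda+\chi\lambda N .
\]
Divide the sites into $n_c$ classes in which the $O_x$ have disjoint supports. Within one class, measure $\{\frac12\pm\frac14\delta O_x^{\mathsf T}\}$ on the second copy and let $c_x=\pm1$ be the outcome. Set $c_x=0$ elsewhere. The average of $\Tr\varrho_cY_c$ over outcomes is $\frac12\sum_x\int\langle\delta O_x\rangle_t^2d\nu$, with $x$ in that class. By Eq.~(\ref{eq:meas}), it is at most $\Delta/\lambda+\chi\lambda N$. Optimizing $\lambda$ and adding the classes proves the claim. \qed

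\section{Exponents and saturation value}

\subsection{Proof of Theorem \ref{th:exp}}

In both parts, the new state is proportional to $[1+\xi(H)]^{1/2}|\Psi(0)\rangle$ for a small real function $\xi$. Its distance from $|\Psi(0)\rangle$ is $O(\sup|\xi|)$.

(a) Define $\mu(E)=\int_{-N}^Ne^{iEs}A(s)\,ds$. Its average over a centered Gaussian in $E$ with standard deviation $N^2$ is
\[
\int_{-N}^Ne^{-N^4s^2/2}A(s)\,ds=\frac{\sqrt{2\pi}}{N^2}\,[1+O(1/N)],
\]
because $|A(s)-1|\le\|H\||s|$. So there is an $E_*$ with $|\mu(E_*)|\ge N^{-2}$.

Let $T=e^{bN}$. Let $k(s)=|s|^{-\gamma/2}$ for $1\le|s|\le2T$ and $k(s)=0$ otherwise, and take
\[
\xi(E)=T^{-2}\int k(s)\,e^{i(E-E_*)s}ds .
\]
This function is real and $|\xi|\le4/T$. Up to normalization, the new amplitude is
\[
A(t)+T^{-2}e^{-iE_*t}\int k(t-s)\,e^{iE_*s}A(s)\,ds .
\]
Let $N^5\le t\le T$. Only $|s|\le3T\le e^{aN}$ contributes. By Eq.~(\ref{eq:decayed}), the term $A(t)$ and the region $|s|>N$ together give $O(e^{-aN})$. For $|s|\le N$ we have $k(t-s)=t^{-\gamma/2}[1+O(N/t)]$. The amplitude is therefore
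\[
T^{-2}e^{-iE_*t}\,t^{-\gamma/2}\left[\mu(E_*)+O(N^{-3})\right]+O(e^{-aN}).
\]
The leading term has modulus at least $T^{-2-\gamma/2}N^{-2}$, which dominates the errors by the choice of $b$.

(b) Set $t_0=0$ and $t_{-j}=-t_j$, and take $\xi(E)=\sum_{|j|\le M}c_je^{iEt_j}$. We need to solve
\[
\sum_jA(t_l-t_j)\,c_j=A_1(t_l)-A(t_l),\qquad|l|\le M .
\]
The matrix has unit diagonal and off-diagonal elements of modulus at most $e^{-aN}$. Its distance from the identity as an operator on $\ell^1$ is at most $2Me^{-aN}\to0$. For large $N$ the solution is thus unique, and $\sum_j|c_j|\le8Me^{-aN}$. Uniqueness and $A(-t)=A(t)^*$ imply $c_{-j}=c_j^*$, so $\xi$ is real. The equation with $l=0$ normalizes the state. \qed

\subsection{A region without zeros}
\label{app:zero}

The next lemma is a standard cluster-expansion estimate; compare Ref.~\cite{Wild2023}.

\begin{lemma}
\label{lem:zero}
There is $z_0=z_0(d,R)>0$ with the following property. If $\varrho$ is a product state and $G=\sum_xG_x$, where $G_x$ acts on the cube of radius $R$ around $x$ and $\|G_x\|\le z_0$, then $\Tr\varrho\,e^G\ne0$. The $G_x$ need not be Hermitian.
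\end{lemma}

\begin{proof}
Call two sites adjacent if their cubes overlap. Each site is adjacent to at most $D=(4R+1)^d$ sites, including itself. Let $W(U)$ be the expectation of the terms in the Taylor series of $e^G$ that contain exactly the $G_x$ with $x\in U$. It factorizes over the connected components of $U$, and $|W(U)|\le(e^{z_0}-1)^{|U|}$.

The Koteck\'y-Preiss theorem~\cite{KP1986} guarantees $\sum_UW(U)\neq0$ if, for each connected $U$, the sum of $|W(U')|e^{|U'|}$ over connected $U'$ adjacent to $U$ is at most $|U|$. At most $(eD)^n$ connected sets of size $n$ contain a given site. The sum is thus at most $D|U|\sum_{n\ge1}[e^2D(e^{z_0}-1)]^n$. It suffices to take $e^2D(e^{z_0}-1)\le1/(D+1)$.
\end{proof}

We combine this with Carath\'eodory's inequality. If $f(z)=\sum_{n\ge1}f_nz^n$ has $\mathrm{Re}\,f\le C$ for $|z|<r$, then $|f_n|\le2C/r^n$.

To verify Eq.~(\ref{eq:chi}), enlarge $R$ to cover the $O_x$ and let $|\beta|\le z_0/2$. By Lemma~\ref{lem:zero} for the maximally mixed state, $f(\lambda)=\ln(\Tr e^{-\beta H+\lambda Y_c}/Z)$ is analytic for $|\lambda|<z_0/4$. There $\mathrm{Re}\,f\le3z_0N/2$, and $f(0)=f'(0)=0$. Thus $f(\lambda)=O(\lambda^2N)$ for $|\lambda|\le z_0/8$. For larger real $\lambda$, the bound $f\le2|\lambda|N$ is enough.

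\subsection{Proof of Theorem \ref{th:plateau}}

The first inequality follows from
\[
\iint F\,d\nu\,d\nu=\sum_{E,E'}w_Ew_{E'}\Big|\int e^{-i(E-E')t}d\nu\Big|^2
\]
by keeping the terms with $E=E'$.

Let $f(z)=\ln\langle e^{z(H-E_0)}\rangle_0$. By the Cauchy-Schwarz inequality,
\begin{align*}
e^{2f(-\beta/2)}&=\Big(\sum_Ew_Ee^{-\beta(E-E_0)/2}\Big)^2\\
&\le\IPR\,e^{\beta E_0}Z=\IPR\,e^{S_\beta}.
\end{align*}
By Lemma~\ref{lem:zero}, $f$ is analytic for $|z|<r=z_0/2$, where $\mathrm{Re}\,f\le2rN$. Also $f(0)=f'(0)=0$ and $f''(0)\ge vN$. For real $|\tau|\le r/2$, Carath\'eodory's inequality gives
\[
f(\tau)\ge\tfrac12vN\tau^2-8N|\tau|^3/r^2 .
\]
This is at least $vN\tau^2/4$ when $|\tau|\le\tau_0\equiv\min(r/2,vr^2/32)$. On the real line $f$ is convex with its minimum at zero. Hence $2f(-\beta/2)\ge cN$. \qed

\section{The spin-1/2 model}

The eigenstates of Eq.~(\ref{eq:model}) are the configurations $s\in\{\pm1\}^N$, with energies $E_s$ and weights $p(s)=\prod_j(1+m_js_j)/2$. Each $V(s)$ is Gaussian with variance below $1/2$, so
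\[
\Pr(\|V\|>\sqrt N)\le2^{N+1}e^{-N}\to0 .
\]
Theorem~\ref{th:main} therefore applies. We write $\mathbb E$ for the average over couplings.

\subsection{Proof of Theorem \ref{th:model}(a)}

For state I, $p$ is the Gibbs distribution of $H_0$. By Chebyshev's inequality, the configurations with $p(s)\le e^{-S_\beta+N^{2/3}}$ have total weight $w\to1$. Let $\tilde p$ be $p$ conditioned on this set, and let $\tilde F$ and $\tilde K$ be built from $\tilde p$. Separating these terms in $F(t)=\sum_{s,s'}p(s)p(s')e^{-i(E_s-E_{s'})t}$ gives
\begin{equation}
K=w^2\tilde K+(1-w^2)K_{\rm rest},
\label{eq:split}
\end{equation}
where both operators on the right are positive with unit trace.

In $\tilde F(t)^2$, each term has a phase $e^{-it(E_s+E_r-E_{s'}-E_{r'})}$. The combination of energies is Gaussian. Its variance is at least $4/N^2$, unless
\begin{equation}
ss^{\mathsf T}+rr^{\mathsf T}=s's'^{\mathsf T}+r'r'^{\mathsf T}.
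\label{eq:res}
\end{equation}
To count these exceptions, flip each of the four vectors, if necessary, so that its first entry is $+1$. The first row of Eq.~(\ref{eq:res}) gives $s+r=s'+r'$. The full equation then gives $s-r=\pm(s'-r')$. So $\{s,r\}=\{s',r'\}$ up to flips, and each $(s,r)$ admits at most eight choices of $(s',r')$. For $|t|\ge N^2$ it follows that
\begin{align}
\mathbb E\,\tilde F(t)^2&\le8\max_s\tilde p(s)^2+e^{-2N^2}\nonumber\\
&=O\big(e^{-2S_\beta+2N^{2/3}}\big).
\label{eq:F2}
\end{align}

For both choices of $\nu$, the pairs with $|t-t'|<N^2$ have probability at most $2e^{-2S_\beta}$. Markov's inequality gives $\Tr\tilde K^2\le e^{-2S_\beta+3N^{2/3}}$ with probability tending to one. Concavity of the entropy then yields
\[
\Sigma\ge-w^2\ln\Tr\tilde K^2\ge2S_\beta-o(N).
\]
Equation~(\ref{eq:therm}) follows from Theorem~\ref{th:main}(b).

\subsection{Proof of Theorem \ref{th:model}(b) and (c)}

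Each $\sigma_j^z$ is conserved, and in state II its mean differs from the thermal one by at least $\eta$. So state II does not thermalize.

Almost surely, $E_s=E_{s'}$ only if $s'=\pm s$. Thus $\IPR$ is within a factor of two of $\prod_j(1+m_j^2)/2$. The derivative of $\ln(1+m^2)$ at $m=\tanh y$ is $\tanh2y$. The derivative of the logarithm of the product with respect to $\eta$, at $\eta=0$, is therefore
\[
\frac N2\,(\tanh2\beta-2\tanh\beta)<0 .
\]
This proves (b).

If $s$ and $s'$ differ on $n$ sites, with $0<n<N$, then $E_s-E_{s'}$ has variance $4n(N-n)/N^2\ge2/N$. For $t\ge N$ and either state,
\[
\mathbb EF(t)\le2\max_sp(s)+e^{-N}\le3e^{-c_1N}
\]
with some $c_1>0$. Let $a=c_1/8$ and cover $[N,e^{aN}]$ by a grid of spacing $e^{-3aN}$. The probability that $F>e^{-3aN}$ at some grid point is $O(e^{(7a-c_1)N})\to0$. Since $|dF/dt|\le2\|H\|=O(N)$, Eq.~(\ref{eq:decayed}) follows.

\subsection{Proof of Theorem \ref{th:model}(d)}

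The $n=\lfloor\epsilon N/2\rfloor$ uncoupled spins stay pure, whereas their Gibbs states are mixed. So Eq.~(\ref{eq:therm}) fails.

The survival probability is now the product of that of the coupled spins and a positive-definite factor bounded by one. Apply the splitting~(\ref{eq:split}) and the bound~(\ref{eq:F2}) to the coupled spins, whose entropy is at least $S_\beta-n\ln2$. The diagonal elements of $\tilde K'$ equal $1/M$, so
\begin{align*}
\mathbb E\|\tilde K'-I/M\|_1^2&\le M\,\mathbb E\|\tilde K'-I/M\|_2^2\\
&=O\big(Me^{-2S_\beta+2n\ln2+2N^{2/3}}\big).
\end{align*}
This vanishes because $2n\ln2\le\epsilon N\ln2$. Since $\|K'-\tilde K'\|_1\le2(1-w^2)\to0$, the matrix $K'$ approaches $I/M$ in probability. The same argument with $n=0$ applies to $K$. \qed

\end{document}
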